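# Closed Multi-phase Curves of the Modified Korteweg–de Vries Equation and Their Least Bending Energy

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For every $N$ we construct closed space curves of constant non-zero torsion whose curvature is an $N$-phase solution of the mKdV equation. The main spectra come from folding intervals in the plane of the quasi-momentum, and the closure conditions become the integrality of the interval data. We then consider all closed curves of constant non-zero torsion, with no finite-band assumption. Each of them satisfies $L\int\kappa^2dz>8\pi^2$, where $L$ is the length. The constant is sharp and is twice the one for general closed curves. For every value of the total torsion we find all curves of least bending energy, and they have at most two phases. Spectra of type A never give a closed curve, whatever the number of phases.

## 1 Introduction

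The motion of space curves has been linked with soliton equations since Hasimoto's work on the vortex filament [1]. Lamb found a motion that keeps the torsion constant and moves the curvature by the modified Korteweg–de Vries (mKdV) equation [2]. This motion also describes a filament with axial flow [3].

Shin expressed one-phase solutions of Lamb's motion by Weierstrass functions [4]. His main spectra fall into two types, A and B. He solved the two closure conditions numerically for a curve of type B and found no closed curve of type A. The same curves occur as elastic rods. Calini and Ivey proved that closed rods of constant torsion exist for all rational rotation numbers below $1/2$, and they record Singer's result that the dnoidal (type-A) rods never close [5]. They also obtained further closed curves by Bäcklund transformations.

For general filaments, the spectral closure criterion is due to Grinevich and Schmidt [6]. Closed finite-band filaments of higher genus are known [7, 8], also for the equation with axial flow [9], and they are dense among closed curves [10]. These constructions do not keep the torsion constant. Closed curves of constant torsion exist in every knot type [11], but that existence proof does not determine their least energy. Chaurasia and Fried studied this energy numerically for Möbius bands with a midline of constant torsion [12]. They reported a least admissible total torsion and a sequence of symmetric optimal shapes. The related problem of least length was studied by Ivey [13].

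The present paper obtains three results.

1. Closed $N$-phase curves of constant torsion exist for every $N$, in $(N-1)$-parameter families of main spectra (Theorem 1).
2. Every closed curve of constant non-zero torsion has $L\int\kappa^2dz>8\pi^2$, and the constant cannot be raised (Theorem 2). For general closed curves the sharp constant is $4\pi^2$.
3. For every total torsion, the curves of least energy are given by the same construction and have at most two phases (Theorem 3).

To our knowledge these results are new, but several tools have earlier sources. Describing periodic spectra by conformal maps goes back to Marchenko and Ostrovskii [14], and a gluing description for the focusing case was given in [7]. The relation between the mean square of a potential and the potential theory of its spectrum is used by Bertola and Tovbis [15]. Our trace identity is modelled on the interpolation proofs of Bernstein's inequality [16].

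Section 2 sets up the problem, and Section 3 constructs the $N$-phase curves. The energy bound is derived in Section 4 and the minimizers in Section 5. Special cases and a discussion follow in Sections 6 and 7.

## 2 mKdV-type space curves

### 2.1 Equations of curve motion

Let $\mathbf r(z,\bar z)$ be a curve with arc length $z$ at time $\bar z$. The derivatives in $z$ and $\bar z$ are $\partial$ and $\bar\partial$. Complex conjugation is denoted by $*$ and the upper half-plane by $\mathbb H$. The frame obeys
$$\partial\mathbf t=\kappa\mathbf n,\qquad \partial\mathbf n=-\kappa\mathbf t+\tau\mathbf b,\qquad \partial\mathbf b=-\tau\mathbf n,$$
where $\tau$ is constant and $\kappa$ may change sign. Lamb's motion is
$$\bar\partial\mathbf r=(3\tau^2-\tfrac12\kappa^2)\mathbf t-\partial\kappa\,\mathbf n+2\tau\kappa\,\mathbf b,\qquad \bar\partial\kappa+\partial^3\kappa+\tfrac32\kappa^2\partial\kappa=0.\tag{1}$$

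A curve is *closed* with length $L$ if $\mathbf r$ has period $L$ and the frame returns either to itself or to $(\mathbf t,-\mathbf n,-\mathbf b)$. Following [5], we call these cases even and odd, and we label them by $\delta=0$ and $\delta=\frac12$. By a scaling and a reflection we take $L=2\pi$ and $\tau>0$. We put
$$\kappa(z+2\pi)=(-1)^{2\delta}\kappa(z),\qquad C=\frac1{4\pi}\int_0^{2\pi}\kappa^2dz,$$
so that the scale-invariant energy is $L\int\kappa^2dz=8\pi^2C$. Statements at a fixed time need only $\kappa\in L^2(0,2\pi)$.

### 2.2 The Sym–Tafel formula and closure

The mKdV equation is the compatibility condition of
$$\partial\Phi=-\tfrac i2(u\cdot\sigma)\Phi,\qquad \bar\partial\Phi=-\tfrac i2(v\cdot\sigma)\Phi,\tag{2}$$
$$u=(0,\kappa,\lambda),\qquad v=\big(\lambda\partial\kappa,\ \lambda^2\kappa-\partial^2\kappa-\tfrac12\kappa^3,\ \lambda^3-\tfrac12\lambda\kappa^2\big),$$
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. The curve is $\mathbf r\cdot\sigma=2i\Phi^{-1}\Phi_\lambda$ at $\lambda=\tau$ [4]. The main spectra in [4] are ours shifted by $-\tau$. In our variable, type A means a purely imaginary main spectrum, and type B means a quadruple $\pm E,\pm E^*$.

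At a fixed time take $\Phi(0,\lambda)=I$ and define
$$M(\lambda)=e^{i\pi\delta\sigma_3}\Phi(2\pi,\lambda),\qquad \Delta=\tfrac12\operatorname{Tr}M.$$
Then $\Phi(z+2\pi)=e^{-i\pi\delta\sigma_3}\Phi(z)M$, which gives
$$\mathbf r(z+2\pi)\cdot\sigma=M^{-1}(\mathbf r(z)\cdot\sigma)M+2iM^{-1}M_\lambda .$$
The right side is a proper rigid motion of the curve, and a closed curve does not lie on a line. Hence, as in [6], the curve is closed if and only if
$$M(\tau)=\eta I,\qquad M_\lambda(\tau)=0,\qquad \eta=\pm1.\tag{3}$$
The sign $\eta$ records the homotopy class of the path of frames. We call $(\delta,\eta)$ the *class* of the curve. Since $\det(M-\eta I)=2(1-\eta\Delta)$, Eq. (3) implies
$$\Delta(\lambda)=\eta+O\big((\lambda-\tau)^4\big).\tag{4}$$

### 2.3 Properties of the discriminant

The matrix $M$ is entire and lies in $SU(2)$ for real $\lambda$, so $-1\le\Delta\le1$ on $\mathbb R$. Eq. (2) gives
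$$M(-\lambda)=(-1)^{2\delta}\sigma_2M(\lambda)\sigma_2,\qquad \|M(\lambda)\|\le e^{\pi|\operatorname{Im}\lambda|}.\tag{5}$$
We use the standard asymptotics for $L^2$ potentials ([10], Theorem 3.1),
$$M(\lambda)=e^{-i\pi(\lambda-\delta)\sigma_3}+o\big(e^{\pi|\operatorname{Im}\lambda|}\big),\qquad|\lambda|\to\infty.\tag{6}$$

The energy appears at the next order. For $\lambda=iy$, the function $\phi=e^{-yz/2}\Phi_{11}$ satisfies $\phi(0)=1$ and
$$\partial\phi=-\tfrac14\kappa(z)\int_0^ze^{-y(z-z')}\kappa(z')\phi(z')\,dz'.$$
The kernel $ye^{-yz}$ is an approximate identity, so $\phi(2\pi)=1-\pi C/y+o(1/y)$. The corresponding equations for the second column give $\Phi_{22}(2\pi)=o(e^{\pi y}/y)$. Thus
$$\Delta(iy)=\tfrac12e^{\pi y+i\pi\delta}\big(1-\pi C/y+o(1/y)\big),\qquad y\to+\infty.\tag{7}$$

Let $\Sigma=\Delta^{-1}([-1,1])$, and let $e^{\pi\Gamma(\lambda)}$ be the spectral radius of $M(\lambda)$. Locally $\Gamma=|\operatorname{Im}p|$, where $\Delta=\pm\cos\pi p$. The function $\Gamma$ is continuous and subharmonic, vanishes on $\Sigma$, and is harmonic elsewhere. By Eqs. (5) and (7),
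$$0\le\Gamma(\lambda)\le|\operatorname{Im}\lambda|,\qquad\Gamma(iy)=y-C/y+o(1/y).\tag{8}$$

## 3 $N$-phase solutions

### 3.1 Squared wavefunctions

Let $Y$ be a real, even, monic polynomial of degree $2n$ with simple non-real roots. These roots are the main spectrum. Let $\mathcal T(Y)$ be the set of real vector polynomials $Q=(Q_1,Q_2,Q_3)=\lambda^n(0,0,1)+\cdots$ such that
$$Q\cdot Q=Y,\qquad Q(-\lambda)=(-1)^{n+1}(-Q_1,Q_2,-Q_3)(\lambda).$$
The coefficient of $\lambda^{n-1}$ has the form $(0,\kappa,0)$, which defines $\kappa$.

The set $\mathcal T(Y)$ is compact, because $|Q|^2=Y$ on $\mathbb R$. It is not empty: take $Q_1=0$ and $Q_3+iQ_2=\prod(\lambda-E_j)$, where $E_j$ are the roots of $Y$ in $\mathbb H$.

Expand $W=Q/\sqrt Y$ at infinity, and let $(\ )_+$ denote the polynomial part. We use the standard fact of finite-band integration [17] that
$$\partial Q=(\lambda W)_+\times Q,\qquad\bar\partial Q=(\lambda^3W)_+\times Q\tag{9}$$
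are commuting flows on $\mathcal T(Y)$. Here $(\lambda W)_+=u$. The relations $\partial W=u\times W$ and $W\cdot W=1$ determine the coefficients of $W$ as differential polynomials in $\kappa$:
$$W=\Big(\frac{\partial\kappa}{\lambda^2},\ \frac\kappa\lambda-\frac{\partial^2\kappa+\kappa^3/2}{\lambda^3},\ 1-\frac{\kappa^2}{2\lambda^2}\Big)+O(\lambda^{-4}).$$
Hence $(\lambda^3W)_+=v$, and $\kappa(z,\bar z)$ is a global smooth solution of the mKdV equation. The number of phases is $\dim\mathcal T(Y)=\lfloor n/2\rfloor$. The case $n=2$ is that of [4].

### 3.2 Main spectra from folded intervals

A *pattern* is a family of $n$ real intervals
$$I_j=[x_j-a_j,\,x_j+a_j],\qquad x_j\in\delta+\mathbb Z,\quad a_j>0,$$
which have disjoint interiors and are permuted by $p\to-p$. Cut the $p$-sphere along these intervals. On the upper bank of $I_j$ identify $x_j+\xi$ with $x_j-\xi$, and do the same separately on the lower bank.

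The identifications do not cross, so the result $X$ is a topological sphere. It is a Riemann surface on which $dp^2$ is meromorphic. By the uniformization theorem there is a unique conformal map $\lambda=f(p)$ of $X$ onto the sphere with $f(p)=p+O(1/p)$.

By uniqueness, $f$ commutes with $p\to p^*$ and $p\to-p$. It maps the upper half of $X$ onto $\mathbb H$, and it is real and increasing on the uncut part of the real axis. Put
$$E_j=f(x_j+i0)\in\mathbb H,\qquad\tau_j=f(x_j\pm a_j)\in\mathbb R.$$
The cone angle at $E_j$ and $E_j^*$ is $\pi$. The angle at $\tau_j$ is $2\pi(k+1)$, where $k$ is the number of intervals in the connected cluster containing $I_j$. There are no other finite cone points. Therefore
$$\Big(\frac{dp}{d\lambda}\Big)^2=\frac{R^2}Y,\qquad R=\prod_j(\lambda-\tau_j),\qquad Y=\prod_j(\lambda-E_j)(\lambda-E_j^*).\tag{10}$$

The function $\Delta_0=\cos\pi(p-\delta)$ is invariant under the foldings $p\to2x_j-p$, so it is entire in $\lambda$. Define $S=-\Delta_0'/(\pi R)$. Then
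$$1-\Delta_0^2=YS^2,\qquad S\sqrt Y=\sin\pi(p-\delta)\ \text{ near }\infty.\tag{11}$$
Since $1-\Delta_0^2$ vanishes at the roots of $Y$, the function $S$ is entire as well.

The zeros of $S$ are the points with $p\in\delta+\mathbb Z$, other than the $E_j$ and $E_j^*$. They are of three kinds:

- simple real zeros $f(p)$, where $p\in\delta+\mathbb Z$ lies outside the intervals, which we call *nodes*;
- a zero of order $k+1$ at $\tau_j$, when $a_j$ is an integer;
- non-real zeros on the folded banks, which occur only when some $a_j>1$.

### 3.3 Derivation of the monodromy

Take any solution of Eq. (9) in $\mathcal T(Y)$, at a fixed time. We show that its curvature has the required periodicity and that
$$M=\Delta_0I-iS\,Q(0)\cdot\sigma.\tag{12}$$
Call the right side $\widetilde M$. It is entire, and it has determinant 1 by Eq. (11).

For large $\lambda$ put $G(z)=\frac12\big(I+(W\cdot\sigma)\sigma_3\big)=I+O(1/\lambda)$. Then $W\cdot\sigma=G\sigma_3G^{-1}$, and so
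$$\widetilde M=G(0)e^{-i\pi(p-\delta)\sigma_3}G(0)^{-1}.$$
Eq. (9) says that $Q(z)\cdot\sigma=\Phi\,(Q(0)\cdot\sigma)\Phi^{-1}$. Hence $D=G(z)^{-1}\Phi\,G(0)$ is diagonal, and
$$\partial D\,D^{-1}=-\tfrac i2G^{-1}(u\cdot\sigma)G-G^{-1}\partial G=-\tfrac i2\lambda\sigma_3+O(1/\lambda),$$
because the terms of order $\lambda^0$ have no diagonal part.

As $p=\lambda+O(1/\lambda)$, the entire matrix $\Phi(2\pi)\widetilde M^{-1}$ tends to $e^{-i\pi\delta\sigma_3}$ at infinity. Liouville's theorem now gives Eq. (12).

Since $M$ commutes with $Q(0)\cdot\sigma$, the vector $Q(2\pi)$ is $Q(0)$ rotated by $2\pi\delta$ about the third axis. This rotation commutes with the $z$-flow and multiplies $\kappa$ by $(-1)^{2\delta}$. Thus $\kappa(z+2\pi)=(-1)^{2\delta}\kappa(z)$ and $\Delta=\Delta_0$. Comparing with Eq. (7), we read off the energy $C_0$ of the solution from
$$f(p)=p-C_0/p+\cdots.\tag{13}$$

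### 3.4 Imposing closure

The vector $Q$ does not vanish for real $\lambda$. By Eq. (12), the condition (3) therefore holds exactly when $S$ has a multiple zero at $\tau$. The list of zeros in Section 3.2 gives our first result.

**Theorem 1.** *Let $N\ge1$ and $\delta\in\{0,\frac12\}$. Take $N$ disjoint intervals $[x_j-a_j,x_j+a_j]\subset(0,\infty)$ with $x_j\in\delta+\mathbb Z$, together with their mirror images. The resulting main spectrum consists of $4N$ distinct points $\pm E_j,\pm E_j^*$. For every $N$-phase solution in $\mathcal T(Y)$, the curve of torsion $\tau>0$ is closed with length $2\pi$, at all times, if and only if $\tau=\tau_j$ for some $j$ with $a_j\in\mathbb Z$. Its class is $\big(\delta,(-1)^{x_j+a_j-\delta}\big)$.*

Only one $a_j$ has to be an integer, so the other $N-1$ are free real parameters. Different patterns give different spectra. Indeed $Y$ determines $\Delta_0$, hence $f$, and the intervals are the set where $f$ is singular.

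## 4 A sharp bound on the bending energy

Now let $\kappa$ be any even or odd $L^2$ curvature. Suppose that it gives closed curves of length $2\pi$ for $N$ different positive torsions. A single closed curve is the case $N=1$. By Eq. (5), Eq. (4) holds at $2N$ real points, namely these torsions and their negatives, each with its own sign $\eta$.

### 4.1 Arcs of the spectrum

The set $\Sigma\supset\mathbb R$ contains no Jordan curve, since $\operatorname{Im}\Delta$ would vanish inside it. By Eq. (6), $\Sigma$ lies in a horizontal strip.

At each of the $2N$ points, $1-\eta\Delta$ has a zero of order at least four. So an arc leaves the point into $\mathbb H$ along which
$$\Delta=\eta\cos\pi\theta,\qquad\theta\text{ increasing from }0.$$
We continue it up to $\theta=1$, choosing any branch at critical points of $\Delta$.

The continuation cannot escape to infinity. By Eq. (6), for all large $|k|$ we have $\operatorname{Re}\Delta>\frac12$ on the lines $\operatorname{Re}\lambda=\delta+2k$ and $\operatorname{Re}\Delta<-\frac12$ on the lines $\operatorname{Re}\lambda=\delta+2k+1$. Hence $\Delta$ has no limit along a path that goes to infinity in the strip.

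We obtain piecewise analytic simple arcs $e_1,\dots,e_{2N}$. They are disjoint and do not return to $\mathbb R$, since otherwise $\Sigma$ would contain a Jordan curve.

### 4.2 An estimate for one slit

Let $e$ be a piecewise analytic simple arc that starts on $\mathbb R$, runs in $\mathbb H$, and ends at $E$. Let $g:\mathbb H\setminus e\to\mathbb H$ be the conformal map with $g=\lambda+c/\lambda+\cdots$. Write $g_\pm$ for its values on the two sides of $e$. We claim that
$$\int_e\min\big(|g_+'|,|g_-'|\big)\,|d\lambda|\ \le\ \operatorname{Im}E\ \le\ \sqrt{2c}.\tag{14}$$

For the first inequality, define on $\mathbb H\setminus e$
$$\zeta=\frac{\lambda-\operatorname{Re}E+\sqrt{(\lambda-E)(\lambda-E^*)}}{\operatorname{Im}E},\qquad\omega=\frac1\pi\arg\frac{\zeta-1}{\zeta+1},$$
where the root behaves like $\lambda$ at infinity. From $\zeta-1/\zeta=2(\lambda-\operatorname{Re}E)/\operatorname{Im}E$ we get $\zeta\in\mathbb H$. Thus $\omega$ is harmonic and $0<\omega<1$.

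Across $e$ the root changes sign and $\zeta$ becomes $-1/\zeta$. Hence $\omega_++\omega_-=1$ on $e$. Also $\pi y\,\omega(iy)\to\operatorname{Im}E$ as $y\to\infty$. The Poisson formula for $\omega\circ g^{-1}$ then gives
$$\operatorname{Im}E=\int_{\mathbb R}\omega\circ g^{-1}\,dx\ \ge\ \int_e\big(\omega_+|g_+'|+\omega_-|g_-'|\big)\,|d\lambda|,$$
which proves the first inequality.

The second inequality is well known. Let $g_s=\lambda+s/\lambda+\cdots$, $0\le s\le c$, be the maps for the initial parts of $e$. They satisfy Loewner's equation $\partial_sg_s=1/(g_s-\xi_s)$ with real $\xi_s$ ([18], Section 4.1). Therefore $\partial_s(\operatorname{Im}g_s(E))^2\ge-2$. Since $\operatorname{Im}g_s(E)\to0$ as $s\to c$, we get $(\operatorname{Im}E)^2\le2c$.

### 4.3 Derivation of the bound

Let $g_j=\lambda+c_j/\lambda+\cdots$ map $\mathbb H\setminus(e_1\cup\dots\cup e_j)$ conformally onto $\mathbb H$, with $g_0=\lambda$ and $c_0=0$. The function $\Gamma-\operatorname{Im}g_j$ is subharmonic and vanishes on the boundary. By Eq. (8), its upper limit at infinity is at most zero. Thus
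$$\Gamma\le\operatorname{Im}g_j.\tag{15}$$
Letting $\lambda=iy\to\infty$ gives $C\ge c_{2N}$.

Both sides of Eq. (15) vanish on $e_j$. Apart from finitely many points, the normal derivative of $\Gamma$ on either side of $e_j$ is $|d\theta/d\lambda|$. Therefore
$$|dg_j|\ge d\theta\quad\text{on both sides of }e_j.\tag{16}$$

Apply Eq. (14) to the slit $g_{j-1}(e_j)$. Its map is $g_j\circ g_{j-1}^{-1}$, with coefficient $c_j-c_{j-1}$. The integral in Eq. (14) is at least $\int d\theta=1$, so
$$c_j-c_{j-1}\ge\tfrac12 .$$

For $j=1$ this inequality is strict. The superharmonic function $\operatorname{Im}g_1-\Gamma\ge0$ is positive on $e_2\cap\mathbb H$, hence throughout $\mathbb H\setminus e_1$. Hopf's lemma then makes Eq. (16) strict. Summing over $j$ gives $C>N$.

### 4.4 Sharpness

Take the pattern of Theorem 1 with all $a_j=1$. It gives closed curves for $N$ torsions. Let the $2N$ intervals be at distances at least $d\ge2$ from each other. Cauchy's formula and Eq. (13) give
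$$f(p)=p+\int\frac{d\rho(x)}{x-p},\qquad d\rho=\frac1\pi\operatorname{Im}f(x+i0)\,dx\ge0,\qquad\rho(\mathbb R)=C_0,\tag{17}$$
where $\rho$ is supported on the intervals.

Both $f$ and $f_0=\sqrt{(p-x_j)^2-1}$ are holomorphic on the folded disc $|p-x_j|\le2$. Hence $\oint f\,df_0=0$ on its boundary. Insert Eq. (17) and use $df_0=\big(1+\frac12(p-x_j)^{-2}+\cdots\big)dp$. The other intervals contribute $O(C_0/d)$, and we find
$$\tfrac12-\rho(I_j)=O(C_0/d).$$
Summing over $j$ gives $C_0=N+O(NC_0/d)$. So $C_0\to N$ as $d\to\infty$, and we have proved the following.

**Theorem 2.** *Every closed curve of length $L$ and constant torsion $\tau\ne0$ satisfies*
$$L\int_0^L\kappa^2dz>8\pi^2 .$$
*If the same curvature gives closed curves of length $L$ for $N$ different positive torsions, then $L\int_0^L\kappa^2dz>8\pi^2N$. The constant is the best possible for every $N$.*

## 5 Curves of least energy

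### 5.1 The candidates

For $x\in\delta+\mathbb Z$ with $x\ge1$, let $J_x=[x-1,x+1]$. We use two kinds of pattern.

**(a)** Take $\pm J_x$. Add a *companion* interval of half-length $a\in[0,1]$ and non-negative centre $x+2$ or $x-2$, together with its mirror image, provided that no interiors overlap. The value $a=0$ means that there is no companion. A companion with centre $0$ is its own mirror image.

**(b)** Take $x=\frac52$ and the companion $[0,1]$. Make two further cuts, from $\pm1-i\ell$ to $\pm1+i\ell$, where $\ell>0$. Glue their two outer banks by the translation by 2, and glue their inner banks in the same way.

In case (b) the central cuts form an H-shaped tree whose banks are glued without crossings. So $X$ is again a sphere. The upper ends of the vertical cuts become one point of angle $4\pi$, which by symmetry is a point $\nu$ of the imaginary axis. The lower ends give $-\nu$, and the remaining new points have angle $2\pi$. The translation preserves $\Delta_0$. Hence Eqs. (10) and (11) hold with $n=4$, where $\pm\nu$ are zeros of $R$, and Section 3.3 applies without change.

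For each candidate put $\tau=f(x+1)$ and $\eta=(-1)^{x+1-\delta}$. In case (a), let $\nu\ge0$ be the image of the endpoints of the companion, and set $\nu=\tau$ if there is none. For $\tau>0$ we have
$$R=\lambda^2-\tau^2,\qquad R=\lambda(\lambda^2-\tau^2),\qquad\text{or}\qquad R=(\lambda^2-\tau^2)(\lambda^2-\nu^2).$$
The first form has no companion, and the second has a companion centred at $0$.

All zeros of $S$ are real. They are the nodes and $\pm\tau$. The zeros at $\pm\tau$ are double, or triple when $a=1$. So every candidate with $\tau>0$ gives closed curves of torsion $\tau$ and class $(\delta,\eta)$.

We write $T_x$ for the value of $\tau$ when there is no companion, and we put $T_*=T_{3/2}$.

### 5.2 The range of the torsion

First, $\tau$ depends continuously on $a$ and $\ell$, including at $a=0$, at $\ell=0$, and when intervals come to touch.

To see this, take a convergent sequence of parameters with maps $f_m$. These maps are univalent and normalized outside a fixed disc. By the classical bounds for such functions, they are uniformly bounded on the rest of their surfaces. Remove from the limit surface the finitely many points that come from ends, centres and junctions of cuts. Each remaining point has a chart that is also a chart of the $m$-th surface for large $m$. By Montel's theorem a subsequence converges there. The limit has removable singularities at the deleted points and is $p+O(1/p)$ at infinity, so it equals $f$.

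The $m$-th torsion lies between the values of $f_m$ at real points just to the left and right of the limiting cluster that contains $J_x$. Hence it converges to $\tau$.

Now start from $J_x$ alone and let a companion at $x+2$ grow to $a=1$. The two intervals then touch and give the same $\tau$. Regard $J_{x+2}$ as the main interval and shrink the other one to a point. In this way $\tau$ passes continuously from $T_x$ to $T_{x+2}$, with $\eta$ unchanged.

For large $x$, Eq. (17) and the maximum principle on the folded disc give $|T_x-x|\le2+C_0$. Since $C_0\to1$, we get $T_x\to\infty$. The four classes are then covered as follows.

- **Class $(0,+1)$.** Here $x$ is odd and $T_1=0$, because $J_1$ touches its mirror image. Every $\tau>0$ occurs.
- **Class $(0,-1)$.** Here $x$ is even. Growing the central companion of $J_2$ to $a=1$ takes $\tau$ from $T_2$ to $0$. Every $\tau>0$ occurs.
- **Class $(\frac12,+1)$.** Here $x=\frac32,\frac72,\dots$. Every $\tau\ge T_*$ occurs.
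- **Class $(\frac12,-1)$.** Here $x=\frac52,\frac92,\dots$. Grow the companion of $J_{5/2}$ at $\frac12$ to $a=\frac12$, and continue with the candidates (b). We show next that $\limsup_{\ell\to\infty}\tau\le T_*$, so every $\tau>T_*$ occurs.

Let $f_*$ be the map of the pattern $\pm J_{3/2}$, and let $f_\ell$ be that of (b). The shift $p\to p\pm1$ for $\pm\operatorname{Re}p>0$ embeds the part $|\operatorname{Im}p|<\ell$ of the first surface conformally in the second. In the uniformizing coordinates this embedding is a univalent map $F_\ell$ with $F_\ell(0)=0$, defined on discs whose radii tend to infinity. Koebe's distortion theorem gives $F_\ell(\lambda)/F_\ell'(0)\to\lambda$. For fixed real $k>\frac52$ it follows that
$$\tau/f_\ell(k+1)\to T_*/f_*(k).$$

On the real ray to the right of all cuts, Eq. (8) gives $dp/d\lambda\le1$. Since $p-\lambda\to0$ at infinity, we have $f_\ell(k+1)\le k+1$. Thus $\limsup\tau\le T_*(k+1)/f_*(k)$. Letting $k\to\infty$ proves the claim.

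### 5.3 A trace identity

Fix a candidate with $\tau>0$, discriminant $\Delta_0$ and energy $C_0$. Let $\Delta$ and $C$ belong to any closed curve of the same torsion and class. Consider
$$K(\lambda)=\frac{\lambda^2-\nu^2}{\lambda^2-\tau^2}\cdot\frac{\Delta-\Delta_0}{\Delta_0'},\qquad\Delta_0'=-\pi RS.$$
We show that all poles of $K$ are real and simple, with non-negative residues.

At $\pm\nu\ne\pm\tau$, the zeros of $\Delta_0'$ are cancelled by the first factor.

At $\pm\tau$, the difference $\Delta-\Delta_0$ vanishes to fourth order by Eq. (4). Unless $a=1$, the derivative $\Delta_0'$ has a triple zero, so $K$ is regular. If $a=1$, then $\nu=\tau$, and near $\tau$
$$\Delta_0=\eta\big(1-\alpha(\lambda-\tau)^6+\cdots\big),\qquad\Delta=\eta\big(1-\beta(\lambda-\tau)^4+\cdots\big),$$
with $\alpha>0$ and $\beta\ge0$. The pole is simple, with residue $\beta/(6\alpha)\ge0$. The same holds at $-\tau$.

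At a node $\lambda_k$ we have $\Delta_0=\epsilon_k=\pm1$ and $\epsilon_k\Delta_0''<0$. The residue is
$$\frac{\lambda_k^2-\nu^2}{\lambda_k^2-\tau^2}\cdot\frac{1-\epsilon_k\Delta(\lambda_k)}{|\Delta_0''(\lambda_k)|}.\tag{18}$$
The second factor is non-negative. The first is negative only where $\lambda^2$ lies between $\nu^2$ and $\tau^2$. This corresponds to the gap between $J_x$ and its companion, and to the mirror image of that gap. These gaps contain no point of $\delta+\mathbb Z$, hence no node. So the residue (18) is non-negative.

Take the squares centred at $0$ whose vertical sides are $\operatorname{Re}\lambda=\pm(\delta+m+\frac12)$, $m\in\mathbb N$. For large $m$, $|\Delta_0'|$ is at least a fixed multiple of $e^{\pi|\operatorname{Im}\lambda|}$ on them. By Eq. (6), $K\to0$ uniformly on these squares. Cauchy's formula gives
$$K(\lambda)=\sum_k\frac{r_k}{\lambda-\mu_k},\qquad r_k\ge0,\quad\mu_k\in\mathbb R,$$
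where the sum runs over all poles, in the order of the squares.

On the other hand, Eq. (7) gives $K(iy)=(C-C_0+o(1))/(iy)$. Letting $y\to\infty$ in $-y\operatorname{Im}K(iy)=\sum r_ky^2/(y^2+\mu_k^2)$, we obtain by monotone convergence
$$C-C_0=\sum_kr_k\ \ge\ 0.\tag{19}$$

### 5.4 The case of equality

If $C=C_0$, then $K=0$ and $\Delta=\Delta_0$. Define $Q$ by
$$Q(z,\lambda)\cdot\sigma=\frac iS\big(\Phi(z)M\Phi(z)^{-1}-\Delta_0I\big).$$
The matrix $\Phi M\Phi^{-1}$ is the monodromy with base point $z$. For real $\lambda$ it lies in $SU(2)$, so $Q$ is real and $|Q|^2=Y$ by Eq. (11). As all zeros of $S$ are real, $Q$ has no poles.

By Eqs. (6) and (11), $Q/\sqrt Y\to(0,0,1)$ on the squares used above. So $Q$ is a polynomial of degree $n$ with the required leading term. Eq. (5) gives the required parity, and hence $Q\in\mathcal T(Y)$.

Finally $\partial Q=u\times Q$. The coefficient of $\lambda^n$ in this equation shows that $\kappa$ is the curvature defined by $Q$ in Section 3.1. Conversely, every element of $\mathcal T(Y)$ has energy $C_0$ by Eq. (13).

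### 5.5 The remaining torsions

It remains to consider an odd closed curve with $0<\tau\le T_*$. Let $\Delta_*$ be the discriminant of the pattern $\pm J_{3/2}$, and put
$$K_*(\lambda)=\frac{\eta\,\Delta(\tau\lambda/T_*)-\Delta_*(\lambda)}{(\lambda^2-T_*^2)\,\Delta_*'(\lambda)}.$$
This function is regular at $\pm T_*$. All nodes of $\Delta_*$ satisfy $|\lambda|>T_*$, so all residues are non-negative, as in Eq. (18).

By Eq. (5), $K_*=O(\lambda^{-2})$ on the squares. The residues therefore sum to zero, so they all vanish, and $K_*=0$. Eq. (7) then forces $\tau=T_*$ and $\eta=+1$.

Together with Sections 5.2–5.4, this solves the minimization problem.

**Theorem 3.** *Closed curves of length $2\pi$, constant torsion $\tau>0$ and class $(\delta,\eta)$ exist exactly in the following cases:*

- *$\delta=0$;*
- *$(\delta,\eta)=(\frac12,+1)$ and $\tau\ge T_*$;*
- *$(\delta,\eta)=(\frac12,-1)$ and $\tau>T_*$.*

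*In each case a candidate of Section 5.1 has this torsion and class. The least value of $L\int\kappa^2dz$ is $8\pi^2C_0$, with $C_0$ given by Eq. (13). The minimizers are exactly the curves obtained from $\mathcal T(Y)$ for that candidate. In particular they are smooth, share one main spectrum, and have at most two phases.*

## 6 Special cases

### 6.1 One-phase curves of type B

For $N=1$ the main spectrum in Theorem 1 is a quadruple $\pm E,\pm E^*$, so the solution is of Shin's type B. Write $x=m/2$ with $m$ an integer. Rescaling the pattern by $1/m$ moves its centre to $\frac12$. Section 3.3 then gives $\kappa(z+2\pi/m)=-\kappa(z)$.

The curve closes when $a$ is an integer with $0<a/m<\frac12$. This is the same range as that of the rotation numbers in [5], and it is obtained here without elliptic integrals.

The curves with $a=1$ and $m\ge3$ are the candidates without a companion. By Theorem 3, they are the only minimizers in their class at $\tau=T_{m/2}$. By Section 4.4, their energies tend to $8\pi^2$ as $m\to\infty$. So the constant for $N=1$ in Theorem 2 is already approached by one-phase curves.

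### 6.2 One-phase curves of a third type

In the class $(0,-1)$ with $0<\tau<T_2$, the candidate has a central companion, so $n=3$. The minimizers have one phase, but their main spectrum has six points: a quadruple and an imaginary pair. These closed travelling waves lie outside the quartic ansatz of [4], and so outside both of its types.

### 6.3 Spectra of type A

Take any closed curve with $\tau>0$, and the arc of Section 4.1 that starts at $\tau$. If it ends at a multiple zero of $1-\Delta^2$, another arc of $\Sigma$ leaves that point. We continue along it for a further unit of $\theta$, and repeat.

The path stays simple and does not meet its mirror image, because $\Sigma$ contains no Jordan curve. Hence it stays in the open first quadrant. After $k$ steps, Eqs. (14) and (16) applied to the whole path show that its endpoint has imaginary part at least $k$. Since $\Sigma$ lies in a strip, the process stops. Thus $1-\Delta^2$ has a simple zero with $\operatorname{Re}\lambda>0$ and $\operatorname{Im}\lambda\ge1$.

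Suppose now that the curvature comes from some $\mathcal T(Y)$. The coefficients of $Q$ are differential polynomials in $\kappa$, so $M$ commutes with $Q(0)\cdot\sigma$. Then $1-\Delta^2$ is $Y$ times the square of a meromorphic function, and the simple zero is a root of $Y$. Therefore a purely imaginary main spectrum never gives a closed curve of non-zero torsion, for any number of phases. For $n=2$ this is Singer's result quoted in [5].

## 7 Discussions

We have passed from one-phase closed curves to closed curves with any number of phases. The periods of the quasi-momentum were prescribed first, and the main spectrum was obtained from them by uniformization. For this reason the closure conditions did not have to be solved numerically.

The energy bound has a simple spectral meaning. Closure forces an arc of the spectrum to leave the real axis at $\lambda=\tau$, and this arc costs at least the energy of a circle. A real curvature forces a second arc at $-\tau$. The two arcs are distinct when $\tau\ne0$, which doubles the classical constant.

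Some questions remain. Theorem 1 does not list all closed finite-band curves, since a spectrum may also contain branched or detached arcs, as the candidates (b) show. Theorem 3 gives the minimum in each class, but we have not determined which class has the lowest energy at a given torsion. The knot types of the multi-phase curves, and the least energy within a knot type, are also left open.
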